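\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Strichartz estimates beyond the admissible range]{Strichartz estimates beyond the admissible range on asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions for global-in-time Strichartz estimates in mixed radial--angular norms, with weights and angular derivatives, for the wave equation on the end of an asymptotically conic manifold of dimension $n\ge2$. On nontrapping manifolds this extends J.~Zhang's $L^q_tL^p_z$ estimates from the admissible pairs to the maximal range $\frac1q<(n-1)(\frac12-\frac1p)$, with the optimal angular regularity. As an application we prove the existence part of the Strauss conjecture on these manifolds in dimensions three and four.
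\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$, let $H=-\Delta_g$, and consider
\begin{equation}\label{eq}
\Box u:=\partial_t^2u+Hu=F,\qquad u[0]:=(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Write $\|u[0]\|_s=\|H^{s/2}u_0\|_{L^2}+\|H^{(s-1)/2}u_1\|_{L^2}$. For $F=0$ the global Strichartz estimate is
\begin{equation}\label{classical}
\|u\|_{L^q(\R;L^p(M))}\lesssim\|u[0]\|_s,\qquad s=n(\tfrac12-\tfrac1p)-\tfrac1q .
\end{equation}
In $\R^n$, for $2\le q,p<\infty$, it holds exactly when $(q,p)$ is \emph{admissible}, that is, $\frac1q\le\frac{n-1}2(\frac12-\frac1p)$; see \cite{KT}. Zhang \cite{Z} proved \eqref{classical} and its inhomogeneous version for admissible pairs on nontrapping asymptotically conic manifolds with $n\ge3$, using the microlocalized spectral measure of \cite{HZ}. Related results for wave or Schr\"odinger equations allow slower decay of the metric \cite{MT,BM} or some trapping \cite{BGH,BM,Zh}. They too concern admissible pairs.

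In $\R^n$ one can go further by separating the radial and angular variables. Sterbenz \cite{St} obtained the range $\frac1q<(n-1)(\frac12-\frac1p)$ for data with angular regularity, optimal up to an arbitrarily small loss; see also \cite{JWY,CL}. Several families of mixed or weighted estimates are proved in \cite{Ho,MNNO,HMSSZ,FW,GLNY}, and on exact cones in \cite{GZZ}. The weighted $L^p_tL^p_rL^2_y$ estimates were carried over to asymptotically Euclidean manifolds in \cite{SW,WY}. Our purpose is to find the exact range of such estimates on a general asymptotically conic manifold, where the variables do not separate.

The geometric setting is that of \cite{Z}. Outside a compact set, $M$ is $(r_0,\infty)\times Y$ with $Y$ closed and connected, and
\[
g=dr^2+r^2h(1/r),
\]
where $h(x)$, $0\le x\le1/r_0$, is a smooth family of metrics on $Y$. We extend $r$ smoothly to $M$ with $0<r\le r_0$ on the compact part. We call $M$ \emph{nontrapping} if $r\to\infty$ in both directions along every geodesic. Let $dy$, $\nabla_Y$, $\Delta_Y$ refer to $h(0)$. Put $\Lambda=(1-\Delta_Y)^{1/2}$ and define $\varrho>0$ by $dg=\varrho^2\,dr\,dy$. Fix $R_0$ sufficiently large, depending only on $(M,g)$. On $E=\{r\ge R_0\}$ we use the norms
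\[
\|u\|_{L^q_tL^p_rL^k_y}=\Big\|\Big(\int_{R_0}^\infty\|u(t,r,\cdot)\|_{L^k(Y)}^p\,r^{n-1}dr\Big)^{1/p}\Big\|_{L^q(\R_t)},
\]
and we always write $a=\frac12-\frac1p$, $b=\frac12-\frac1k$.

\begin{theorem}[The exact range]\label{main}
Let $(M,g)$ be asymptotically conic of dimension $n\ge2$. Let $2\le q,p,k<\infty$ and $\gamma,\sigma\in\R$, where $k\le p$ or $\gamma\ge0$. Put $s=na-\frac1q-\gamma$. Then
\begin{equation}\label{mixed}
\|r^\gamma\Lambda^\sigma u\|_{L^q_tL^p_rL^k_y}\lesssim\|u[0]\|_s
\end{equation}
holds for all solutions of \eqref{eq} with $F=0$ if and only if
\begin{gather}
a<s<\frac n2-\frac1q,\label{c1}\\
\sigma+(n-1)b\le s-a+\min\Big\{s-a,\ \frac1q,\ \frac{a+(n-2)b}2\Big\}.\label{c2}
\end{gather}
For $p=\infty$ these conditions, with $s=\frac n2-\frac1q$ now allowed, are necessary. They are sufficient if \eqref{c2} is strict or if only one of the three numbers attains the minimum.

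If $(\tilde q,\tilde p,\tilde k,\tilde\gamma,\tilde\sigma)$ also satisfies \eqref{mixed}, with $\tilde s=1-s$ and $(q,\tilde q)\ne(2,2)$, then for $F$ supported in $\R\times E$,
\begin{equation}\label{inh}
\|r^\gamma\Lambda^\sigma u\|_{L^q_tL^p_rL^k_y}\lesssim\|u[0]\|_s+\|r^{-\tilde\gamma}\Lambda^{-\tilde\sigma}F\|_{L^{\tilde q'}_tL^{\tilde p'}_rL^{\tilde k'}_y}.
\end{equation}
\end{theorem}

Theorem \ref{main} makes no assumption on the geodesic flow. For nontrapping $M$ we also obtain the norm in \eqref{classical}, on the whole manifold. Let $\sum_{\lambda\in2^{\mathbb Z}}\varphi(\mu/\lambda)=1$ for $\mu>0$, with $\varphi\in C_c^\infty((\frac12,2))$. Define
\begin{gather*}
\mathcal E_\alpha(u[0])=\int_E\big(|\Lambda^\alpha u_1|^2+|\Lambda^\alpha\partial_ru_0|^2+r^{-2}|\nabla_Y\Lambda^\alpha u_0|^2\big)dg,\\
\|u[0]\|_{s,\alpha}^2=\|u[0]\|_s^2+\|u[0]\|_{s+\alpha}^2+\sum_\lambda\lambda^{2s-2}\mathcal E_\alpha\big(\varphi(\sqrt H/\lambda)u[0]\big).
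\end{gather*}
This norm counts $\alpha$ additional angular or ordinary derivatives, and $\|\cdot\|_{s,0}\sim\|\cdot\|_s$.

\begin{theorem}[Global estimates beyond the admissible range]\label{global}
Let $(M,g)$ be nontrapping and asymptotically conic, $n\ge2$. Let $2\le q,p<\infty$ satisfy $\frac1q<(n-1)(\frac12-\frac1p)$, and put
\[
s=n(\tfrac12-\tfrac1p)-\tfrac1q,\qquad\alpha=\max\big\{0,\ \tfrac2q-(n-1)(\tfrac12-\tfrac1p)\big\}.
\]
Then solutions of \eqref{eq} with $F=0$ satisfy $\|u\|_{L^q(\R;L^p(M))}\lesssim\|u[0]\|_{s,\alpha}$.
\end{theorem}

\begin{remark}
(i) We have $\alpha=0$ exactly for admissible pairs. This case is Zhang's estimate for finite exponents, now also for $n=2$. The restriction $\frac1q<(n-1)a$ is necessary by Section \ref{nec}. Knapp's example in $\R^n$ shows that $\alpha$ cannot be lowered \cite{St}.

(ii) For $\gamma=\sigma=0$ and $k\le p<\infty$, the conditions of Theorem \ref{main} read $\frac1q<(n-1)a$ and $\frac1q\le(n-1)(a-\frac b2)$. So lowering the angular exponent gives the larger range with no additional regularity. The endpoint $(q,p,n)=(2,\infty,3)$ excluded in \cite{Z} holds for every $k<\infty$, as in $\R^3$ \cite{MNNO}.

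(iii) In $\R^n$ one can let $R_0\to0$ by scaling, and to our knowledge the characterization is new there too. For instance, if $q=k=2$, $p=\infty$, $\gamma=0$ and $n\ge3$, then \eqref{mixed} holds exactly for $\sigma\le\frac{n-2}2+\frac14$. The range $\sigma<\frac{n-2}2$ is in \cite[Theorem 1.2]{GLNY}; for $n=3$ compare \cite{MNNO}.

(iv) We do not treat $q=\infty$, $k=\infty$, or the borderline cases excluded above for $p=\infty$. If $k>p$ and $\gamma<0$, then \eqref{c1} and \eqref{c2} are still necessary, but we prove sufficiency only with $\frac{(n-1)a}2$ as the last entry of the minimum.
\end{remark}

The proof runs as follows. We decompose a wave of frequency $\lambda$ according to its angular frequency $l$. This frequency is not conserved, but the local energies of the pieces are still square summable. Each piece is negligible for $r\ll l/\lambda$, and for $r\sim l/\lambda$ the problem is local. For $r\gg l/\lambda$ we use $l/(\lambda r)$ as the time variable, in the spirit of Friedlander's compactification \cite{Fr}. The whole unbounded region then becomes a short-time semiclassical evolution on $Y$, of the kind studied in \cite{BGT}. This evolution also disperses in the radial variable, which produces the last entry in \eqref{c2}. It also makes different dyadic radii almost orthogonal, which gives the cases of equality. Local energy absorbs the errors, as in \cite{MT}.

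As an application, consider
\begin{equation}\label{nlw}
\Box u=\mathcal N(u),\qquad\mathcal N(u)=\pm|u|^{m-1}u\ \text{ or }\ \pm|u|^m .
\end{equation}
In \cite{Z} small solutions are shown to scatter for $1+\frac4{n-1}\le m\le1+\frac4{n-2}$. In $\R^n$ the threshold for global existence is the Strauss exponent $m_S$, the positive root of $(n-1)m^2-(n+1)m-2$; see \cite{GLS}. Global existence for $m>m_S$ on asymptotically Euclidean manifolds with $n=3,4$ is proved in \cite{SW,WY}.

\begin{theorem}\label{strauss}
Let $(M,g)$ be nontrapping and asymptotically conic, $n\in\{3,4\}$, and $m_S<m<1+\frac4{n-1}$. Put $s_c=\frac n2-\frac2{m-1}$, $\alpha=\frac12-s_c$ and $Z=\chi(r)\varrho^{-1}\Lambda^\alpha\varrho$, where $\chi$ is smooth, equals $1$ on $E$ and is supported in $r>R_0/2$. If $\|u[0]\|_{1/2}+\|Zu[0]\|_{s_c}$ is small enough, then \eqref{nlw} has a global solution, which scatters in $\dot H^{1/2}\times\dot H^{-1/2}$. This applies in particular to small multiples of any $C_c^\infty$ data.
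\end{theorem}

Section 2 contains the local energy estimates and the angular decomposition. Section 3 gives the $L^2$ and dispersive estimates for the outgoing propagator. Theorems \ref{main} and \ref{global} are proved in Section 4, and Theorem \ref{strauss} in Section 5.

\section{Local energy and the angular Littlewood--Paley decomposition}

Put $d=n-1$. On the end, $\varrho^2=r^dJ(1/r,y)$ with $J$ smooth and $J(0,y)=1$. Multiplication by powers of $J$ is bounded on the Sobolev spaces of $Y$, uniformly in $r$. We write $v=\varrho u$. Then $H$ becomes $-\partial_r^2+r^{-2}A(1/r)$. Here $A(x)$ is a smooth family of real symmetric operators on $L^2(Y,dy)$ with principal symbol $|\eta|^2_{h(x)}$, and $A(0)+\Delta_Y$ is constant. For a large constant $C_1$ put $V=r^{-2}(A+C_1)$. For $r\ge R_0/8$ we have, in the sense of forms on $L^2(Y)$,
\begin{equation}\label{V}
\varrho H\varrho^{-1}=-\partial_r^2+V-C_1r^{-2},\qquad V\sim r^{-2}\Lambda^2,\qquad V'\le-\tfrac3{2r}V .
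\end{equation}

Balls of radius $R$ in $M$ have volume $\sim R^n$. Since $Y$ is connected, they satisfy the scale invariant Poincar\'e inequality \cite{GS}. Hence the lowest Dirichlet eigenvalue of $\{r<R\}$ is $\gtrsim R^{-2}$ for $R\ge R_0$. Also the heat kernel satisfies Gaussian bounds and is H\"older continuous at scale $\sqrt t$, with some exponent $\varepsilon_0\in(0,1)$; see \cite{SC}.

A \emph{$\lambda$-wave} is a solution of $\Box u=0$ whose data have $\sqrt H$-spectrum in $[\lambda/2,2\lambda]$. For such a wave put
\[
|u|_\lambda=\|u_0\|_{L^2}+\lambda^{-1}\|u_1\|_{L^2},\qquad L=R_0\max(1,\lambda^{-1}).
\]
Sums over $\lambda$, $l$ and $R/R_0$ are dyadic.

\subsection{Local energy estimates}
We take $\varepsilon=\frac14$ in general. On nontrapping manifolds any $\varepsilon\in(0,\frac14]$ is allowed.

\begin{proposition}\label{LE}
For every $\lambda$-wave,
\[
\int_\R\int_{r\ge R_0/8}L^\varepsilon(L+r)^{-1-\varepsilon}|u|^2\,dg\,dt\lesssim|u|_\lambda^2 .
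\]
If $\lambda\lesssim1$, or if $M$ is nontrapping, the integral may be taken over all of $M$.
\end{proposition}

\begin{proof}
Let $W^2$ be the weight, restricted to the region in question. By Stone's formula and Plancherel's theorem it suffices to show $\|W(H-\mu^2\mp i0)^{-1}W\|\lesssim\mu^{-1}$ for $\mu\sim\lambda$. For large $\mu$ this bound is the theorem of Cardoso and Vodev \cite{CV} when $W$ is supported in $r\ge R_0/8$ with $R_0$ large. It is the theorem of Vasy and Zworski \cite{VZ} when $M$ is nontrapping. For $\mu\lesssim1$ we use the spherical energy method, as in \cite{CV,Da}.

Let $R=\max(R_0,c_0/\mu)$ with $c_0$ small. Functions $w$ supported in $\{r\le5R\}$ satisfy
\begin{equation}\label{int}
\|\nabla w\|+\mu\|w\|\lesssim R\|(H-\mu^2)w\|.
\end{equation}
If $R=c_0/\mu$ this follows from the Dirichlet eigenvalue bound. Otherwise $\mu$ lies in a compact interval, and it follows from compactness and unique continuation.

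Rescale so that $R=1$. This preserves \eqref{V}, and now $c_0\le\mu\lesssim1$. Let $(H-\mu^2-i\zeta)u=F$ with $0<|\zeta|\le1$, and put
\[
\mathcal M(I)=\int_{r\in I}|u|^2+|\nabla u|^2,\qquad\mathcal R=\|\langle r\rangle^{(1+\varepsilon)/2}F\|^2+|\langle F,u\rangle| .
\]
Pairing the equation with $u$ gives $|\zeta|\|u\|_{H^1}^2\lesssim\mathcal R$. Applying \eqref{int} to a cutoff of $u$ gives
\begin{equation}\label{obs}
\mathcal M([0,3])\lesssim\mathcal M([3,5])+\mathcal R.
\end{equation}

For $\kappa\gg1$ and $B$ large depending on $\kappa$, define bounded functions on $r\ge1$ by
\[
\psi'=\kappa r^{-1/20}(1+r/B)^{-2},\quad f'/f=r^{-1}(1+r/B)^{-\varepsilon},\quad\psi(1)=0,\quad f(1)=1,
\]
and put $Q=\mu^2+\psi'^2$. Considering $r\le B/40$ and $r\ge B/40$ separately, we find
\begin{equation}\label{wts}
2\psi'|\psi''|\le\tfrac12Qf'/f,\qquad r^{-2}\lesssim\kappa^{-1}Q^{1/2}f'/f .
\end{equation}
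Let $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$, and put $w=e^\psi\chi v$. Then
\[
-w''+2\psi'w'+(\psi''-C_1r^{-2}+V-Q)w=G:=e^\psi\big(\chi\varrho F+i\zeta\chi v-[\partial_r^2,\chi]v\big).
\]
With norms in $L^2(Y)$, the function $\mathcal S=\|w'\|^2+Q\|w\|^2-\langle Vw,w\rangle$ satisfies
\begin{align*}
(f\mathcal S)'={}&f'(\|w'\|^2+Q\|w\|^2)-\langle(fV)'w,w\rangle\\
&+f\big(4\psi'\|w'\|^2+2\psi'\psi''\|w\|^2+2\operatorname{Re}\langle(\psi''-C_1r^{-2})w-G,w'\rangle\big).
\end{align*}
By \eqref{V}, $-(fV)'\ge\frac12f'V$. The term $2\psi''\operatorname{Re}\langle w,w'\rangle$ is at least $-4\psi'\|w'\|^2-Cr^{-2}Q^{1/2}\|w\|^2$. Thus \eqref{wts} absorbs all terms other than $G$, and integration gives
\begin{equation}\label{carl}
\int f'\big(\|w'\|^2+Q\|w\|^2+\langle Vw,w\rangle\big)dr\le C\int f\|G\|\|w'\|\,dr,
\end{equation}
with $C$ independent of $\kappa$. Since $2\psi(3)-2\psi(2)\ge\kappa$, we get $\mathcal M([3,5])\le Ce^{-\kappa}\mathcal M([1,2])+C_\kappa\mathcal R$. For a fixed large $\kappa$, \eqref{obs} now gives $\mathcal M([0,5])\lesssim\mathcal R$. Returning to \eqref{carl} we obtain $\int\langle r\rangle^{-1-\varepsilon}|u|^2\lesssim\mathcal R$, which implies the resolvent bound.
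\end{proof}

The Fourier transform of a $\lambda$-wave in $t$ solves Helmholtz equations with $|\mu|\sim\lambda$. Let $L^2_R$ be the $L^2$ space of $\R\times[R,2R]\times Y$ with measure $dt\,dr\,dy$. Proposition \ref{LE} and interior elliptic estimates give, for $R\ge L/4$ and $i,j\ge0$,
\begin{equation}\label{ell}
\|\partial_{t,r}^i\Lambda^jv\|_{L^2_R}\lesssim\lambda^i(\lambda R)^jR^{1/2}(R/L)^{\varepsilon/2}|u|_\lambda .
\end{equation}
The region $r\le L$ is covered by the next lemma.

\begin{lemma}\label{low}
Fix $z_0\in M$. If $\lambda\le1$, $q\ge2$ and $R_0\le R\le L$, then
\begin{gather*}
\|u\|_{L^q_tL^\infty(r\le4L)}\lesssim\lambda^{\frac n2-\frac1q}|u|_\lambda,\\
\|\Lambda^\sigma(u-u(\cdot,z_0))\|_{L^q_tL^\infty(R\le r\le2R)}\lesssim(\lambda R)^{\varepsilon_0}\lambda^{\frac n2-\frac1q}|u|_\lambda .
\end{gather*}
\end{lemma}

\begin{proof}
Write $u=e^{-H/\lambda^2}\tilde u$ with a $\lambda$-wave $\tilde u$. The heat kernel bounds give $|u(t,z)|\lesssim\lambda^{n/2}\|\langle\lambda r\rangle^{-1}\tilde u(t)\|_{L^2}$ for $r(z)\le4L$. For $u(t,z)-u(t,z_0)$ with $r(z)\le4R$ they give the additional factor $(\lambda R)^{\varepsilon_0}$. By Proposition \ref{LE} and the $L^\infty_tL^2$ bound, $\|\langle\lambda r\rangle^{-1}\tilde u\|_{L^q_tL^2}\lesssim\lambda^{-1/q}|u|_\lambda$. Angular derivatives follow by elliptic regularity on $r\sim R$, using the first bound for the waves $R^{2i}H^iu$.
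\end{proof}

\subsection{The angular decomposition}
Let $P_l=\varphi(\Lambda/l)$, $l=1,2,4,\dots$, and $v_l=P_lv$. Then
\[
(\partial_t^2-\partial_r^2+V)v_l=G_l:=r^{-2}[A(1/r)-A(0),P_l]v+C_1r^{-2}v_l .
\]
We measure $v_l$ by
\[
e_l=\lambda^{-1}\sup_{R\ge L/2}R^{-1/2}\|\partial_{t,r}v_l\|_{L^2_R}+\lambda^{-1}\sum_{R\ge L/2}R^{1/2}\|G_l\|_{L^2_R}+l^{-1}|u|_\lambda .
\]
Note that $\lambda\|v_l\|_{L^2_R}\sim\|\partial_tv_l\|_{L^2_R}$.

\begin{proposition}\label{ang}
If $\alpha\ge0$ and $2\alpha+\varepsilon<1$, then
\[
\sum_ll^{2\alpha}e_l^2\lesssim\lambda^{-2}\mathcal E_\alpha(u[0])+\langle\lambda\rangle^{2\alpha}|u|_\lambda^2 .
\]
In particular $\sum_le_l^2\lesssim|u|_\lambda^2$.
\end{proposition}

\begin{proof}
With $\chi$ as in the proof of Proposition \ref{LE}, let $w_l=\chi(4r/L)v_l$ and $\tilde G_l=(\partial_t^2-\partial_r^2+V)w_l$. Put $\Theta_R=(\lambda R)^\alpha(R/L)^{\varepsilon/2}|u|_\lambda$. The operators $\sum_l\pm l^\alpha P_l$ are uniformly pseudodifferential of order $\alpha$. Averaging over signs gives
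\[
\sum_ll^{2\alpha}\|[A(x)-A(0),P_l]v\|^2\lesssim x^2\|\Lambda^{1+\alpha}v\|^2.
\]
Hence by \eqref{ell}, for $R\ge L/4$,
\begin{equation}\label{src}
\begin{split}
R^{1/2}\Big(\sum_ll^{2\alpha}\|\tilde G_l\|_{L^2_R}^2\Big)^{1/2}&\lesssim\lambda\frac LR\Theta_R,\\
R^{-1/2}\Big(\sum_ll^{2\alpha}\|\partial_{t,r}w_l\|_{L^2_R}^2\Big)^{1/2}&\lesssim\lambda\Theta_R .
\end{split}
\end{equation}
Since $\lambda L\sim\langle\lambda\rangle$, Minkowski's inequality bounds the middle term of $e_l$ as claimed. The last term is harmless.

Let $\mathrm e_l(t)=\int(\|\partial_{t,r}w_l\|^2+\langle Vw_l,w_l\rangle)dr$ and $I_l=\iint\|\tilde G_l\|\|\partial_{t,r}w_l\|\,dr\,dt$. The energy identity gives $\mathrm e_l(t)\le\mathrm e_l(0)+2I_l$. For $f=r/(r+R)$ we have
\begin{align*}
\operatorname{Re}\int\langle\tilde G_l,f\partial_rw_l\rangle dr={}&\frac d{dt}\operatorname{Re}\int\langle\partial_tw_l,f\partial_rw_l\rangle dr\\
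&+\frac12\int\big(f'\|\partial_{t,r}w_l\|^2-\langle(fV)'w_l,w_l\rangle\big)dr ,
\end{align*}
and $(fV)'\le0$ by \eqref{V}. Therefore $\sup_RR^{-1}\|\partial_{t,r}w_l\|_{L^2_R}^2\lesssim\mathrm e_l(0)+I_l$. By \eqref{src},
\[
\sum_ll^{2\alpha}I_l\lesssim\lambda^2\sum_{R\ge L/4}\frac LR\Theta_R^2\lesssim\lambda^2\langle\lambda\rangle^{2\alpha}|u|_\lambda^2 .
\]
Finally, $\sum_ll^{2\alpha}\mathrm e_l(0)\lesssim\mathcal E_\alpha(u[0])+\lambda^2\langle\lambda\rangle^{2\alpha}|u|_\lambda^2$. Here we use $r^{-1}\lesssim\lambda$ on the support of $w_l$, and elliptic regularity on the compact set $L/4\le r\le R_0$ when that set is not empty.
\end{proof}

\section{$L^2$-estimates and dispersive estimates}

Fix $\lambda$ and $l$. Let $C_0$ be a large constant and $\rho=\max(L/2,C_0l/\lambda)$. In this section we work on $r\ge\rho$, with the measure $dr\,dy$.

\subsection{The outgoing propagator and $L^2$-estimates}
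Let $\tilde P$ and $\hat P$ be smooth cutoffs to $\Lambda\sim l$, with $\tilde PP_l=P_l$ and $\hat P=1$ near the support of $\tilde P$. Put $\hat V=\hat PV\hat P$. Then $0\le\hat V\lesssim l^2r^{-2}\ll\lambda^2$, so for $|\mu|\sim\lambda$ we can define
\[
K=(\mu^2-\hat V)^{1/2}\sim\lambda,\qquad\|\partial_rK\|\lesssim l^2\lambda^{-1}r^{-3}.
\]
Let $U_\mu(r,r')$ be the unitary propagator of $\partial_r-iK$ on $L^2(Y)$. Choose a real $\psi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac12,2]$. For $f\in L^2(\R\times Y)$ define
\[
Tf(t,r)=\tilde P\int e^{-i\mu t}U_\mu(r,\rho)f(\mu)\psi(\mu/\lambda)\,d\mu .
\]

\begin{proposition}[$L^2$-estimates]\label{L2}
We have
\[
\sup_r\|Tf\|_{L^2_{t,y}}+\sup_t\|Tf\|_{L^2_{r,y}}\lesssim\|f\|.
\]
On $r\ge2\rho$, $v_l$ is a sum of four terms. Up to conjugation and time reversal, each has the form
\begin{equation}\label{duh}
\int_\rho^\infty\mathbf 1_{r>r'}\,Tf_{r'}\,dr',\qquad\int_\rho^\infty\|f_{r'}\|\,dr'\lesssim e_l .
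\end{equation}
\end{proposition}

\begin{proof}
The bound at fixed $r$ is Plancherel's theorem. Let $W$ be the integral defining $Tf$, without $\tilde P$. Then $(\partial_t^2-\partial_r^2+\hat V)W=-i(\partial_rK)W$, and $\int_\rho^\infty\|\partial_rK\|dr\lesssim\lambda$. Apply the energy identity on $\{t\le t_0,\ \rho\le r\le r_1\}$. The source term and the fluxes through $r=\rho,r_1$ are $O(\lambda^2\|f\|^2)$. Thus $\|\partial_tW(t_0)\|_{L^2}\lesssim\lambda\|f\|$. Replacing $f$ by $f/\mu$ gives the bound at fixed $t$.

Let $w$ be the Fourier transform in $t$ of $\chi(r/\rho)v_l$, and put $w^\pm=\frac12(w\mp iK^{-1}w')$. Then $w=\tilde Pw^++\tilde Pw^-$ and
\[
(\partial_r\mp iK)w^\pm=\mp\tfrac i2\big((K^{-1})'w'+K^{-1}(w''+K^2w)\big).
\]
Up to signs, $w''+K^2w$ consists of $\chi G_l$, the commutator $[\partial_r^2,\chi]v_l$, and $(V-\hat V)w$. Since $\|(V-\hat V)\tilde P\|\lesssim r^{-2}$ and $\lambda\rho\gtrsim l$, the right side has norm $O(e_l)$ in $L^1_rL^2_{\mu,y}$. Now split according to the sign of $\mu$ and use Duhamel's formula from $r=\rho$.
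\end{proof}

\subsection{Dispersive estimates}

\begin{lemma}\label{osc}
Let $\Phi(y,\eta,\omega)$ be real and let $c(y,\eta,\omega)$ be supported in a fixed compact subset of $\R^d\times\R^d\times\R$, both bounded in $C^\infty$. Assume that near $\operatorname{supp}c$ we have $|\partial_\omega^2\Phi|\gtrsim1$, and that $\partial^2_{(\eta,\omega)}\Phi$ has $d$ eigenvalues of modulus $\gtrsim1$. For small $|\vartheta|$ and $\zeta\in\R$, put $N=l|\vartheta|$ and
\[
I(y,y')=l^d\iint e^{il((y-y')\cdot\eta+\vartheta\Phi)+i\zeta\omega}c\,d\eta\,d\omega .
\]
Then for $k\in\{2,\infty\}$ and every $j$,
\[
\|I\|_{L^{k'}\to L^k}\lesssim l^{2db}(1+N)^{-\frac12-(d-1)b}\Big(1+\frac{|\zeta|}{1+N}\Big)^{-j}.
\]
\end{lemma}

\begin{proof}
Integrating $e^{i\zeta\omega}$ by parts gives a factor $(1+N)/|\zeta|$ and an amplitude of the same type. So we may take $j=0$. If $N\le1$, we absorb $e^{il\vartheta\Phi}$ into $c$ and the claim is clear. Let $N\ge1$. For $k=\infty$, apply stationary phase in $d$ nondegenerate directions.

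For $k=2$ we use H\"ormander's $L^2$ theorem: an operator with phase $l((y-y')\cdot\eta+\vartheta\Psi(y,\eta))$ and amplitude $l^dc(y,\eta)$ is bounded if $\Psi,c$ are bounded in $C^\infty$ and $\vartheta$ is small. After a partition of unity there are two cases. If $|l\vartheta\partial_\omega\Phi+\zeta|\gtrsim N$, integration by parts gains $N^{-1}$, and we apply the theorem for each $\omega$. Otherwise there is a unique nondegenerate critical point $\omega(y,\eta)$ nearby. The $\omega$-integral then equals $N^{-1/2}e^{il\vartheta\Psi}\tilde c$ with $\Psi,\tilde c$ bounded in $C^\infty$, and the theorem applies again.
\end{proof}

\begin{proposition}[Dispersive estimates]\label{disp}
Let $\mathcal K(t,r;t',r')$ be the kernel of $TT^*$, viewed as an operator on $Y$. Put $\tau=t-r$, $\tau'=t'-r'$ and $N=\dfrac{l^2|r-r'|}{\lambda rr'}$. For $k\in\{2,\infty\}$ and every $j$,
\[
\|\mathcal K\|_{L^{k'}(Y)\to L^k(Y)}\lesssim\lambda l^{2db}(1+N)^{-\frac12-(d-1)b}\Big(1+\frac{\lambda|\tau-\tau'|}{1+N}\Big)^{-j}.
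\]
\end{proposition}

\begin{proof}
Put $\omega=\mu/\lambda$, $\beta=l/(\lambda r)\in(0,C_0^{-1}]$ and $\mathcal A=l^{-2}r^2\hat V$. Then
\[
K=\mu-\lambda\beta^2\mathcal B,\qquad\mathcal B=\mathcal A\big(\omega+(\omega^2-\beta^2\mathcal A)^{1/2}\big)^{-1}.
\]
So $\tilde U=e^{-i\mu(r-r')}U_\mu(r,r')$ solves $\partial_\beta\tilde U=il\mathcal B\tilde U$, and
\[
\mathcal K=\lambda\int e^{-i\lambda(\tau-\tau')\omega}\,\tilde P\tilde U\tilde P\,\psi(\omega)^2d\omega,\qquad N=l|\beta-\beta'|\le l .
\]
Duhamel's formula gives $\|\partial_\omega^j\tilde U\|\lesssim l^j$. This settles the case of bounded $l$.

For large $l$, $\mathcal B$ is a bounded family of compactly microlocalized pseudodifferential operators with semiclassical parameter $1/l$, smooth in $\omega$. Near the microsupport of $\tilde P$, where $|\eta|\sim1$, its principal symbol is $|\eta|^2_{h(1/r)}/2\omega+O(C_0^{-2})$. Since $|\beta-\beta'|\le C_0^{-1}$, the short-time WKB construction \cite[Chapter 10]{Zw} applies. It uses no derivatives of the symbol in $\beta$. In charts, it writes $\tilde P\tilde U\tilde P$ with phase $(y-y')\cdot\eta+(\beta-\beta')\Phi$. The remainder and its $\omega$-derivatives are $O(l^{-\infty})$. By the Hamilton--Jacobi equation, $\Phi$ is the average of $|\eta|^2_{h(1/r)}/2\omega$ between $\beta'$ and $\beta$, up to $O(C_0^{-1})$ in $C^\infty$. Thus $\partial_\eta^2\Phi$ is uniformly positive definite and $\partial_\omega^2\Phi\gtrsim1$. Apply Lemma \ref{osc}.
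\end{proof}

\section{Strichartz estimates}

In Sections \ref{semisec} and \ref{hom} we assume $2\le k\le p\le\infty$ unless stated otherwise, and we put
\[
\theta=a+(d-1)b,\qquad\nu=\min(\tfrac1q,\tfrac\theta2).
\]
In the single case $(q,p,\theta)=(2,\infty,1)$, $\nu$ denotes instead a number slightly less than $\frac12$.

\subsection{Semiclassical Strichartz estimates}\label{semisec}

\begin{proposition}\label{semi}
Let $S(t)$ map a Hilbert space to $L^2(dr\,dy)$, for $t$ in an interval of length $\lesssim R$. Suppose that, for some $N\ge0$,
\begin{equation}\label{hyp}
\|S(t)S(t')^*\|_{L^{p'}_rL^{k'}_y\to L^p_rL^k_y}\lesssim\lambda^{2a}l^{2db}(1+N|t-t'|/R)^{-\theta}
\end{equation}
for $(p,k)=(2,2),(\infty,2),(\infty,\infty)$. Then for $2\le k\le p\le\infty$ and $2\le q<\infty$,
\[
\|S(t)f\|_{L^q_tL^p_rL^k_y}\lesssim\lambda^al^{db}R^{1/q}(1+N)^{-\nu}\|f\| .
\]
\end{proposition}

\begin{proof}
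By complex interpolation, \eqref{hyp} holds for all $k\le p$. The $TT^*$ argument gives the result by Young's inequality if $\theta\ne2/q$, and also in the exceptional case. If $\theta=2/q<1$ we use the Hardy--Littlewood--Sobolev inequality.

There remains $q=2$, $\theta=1$, $p<\infty$. Choose $\vartheta<1$ close to $1$ and define $(p_1,k_1)$ by $(a_1,b_1)=(a,b)/\vartheta$. Put $B_0=L^2$ and $B_1=L^{p_1'}_rL^{k_1'}_y$. The decay rate from $B_1$ to $B_1^*$ is $1/\vartheta>1$. By \cite[Theorem 10.1]{KT} and scaling, the estimate holds in $L^2_t(B^*)$, where $B=(B_0,B_1)_{\vartheta,2}$.

It suffices to check that $L^{p'}_rL^{k'}_y\subset B$. A function $G$ of norm one factors as $|G|=G_0^{1-\vartheta}G_1^\vartheta$ with $\|G_i\|_{B_i}=1$. Let $\Omega_j=\{2^j\le G_0/G_1<2^{j+1}\}$. Then $\|G\mathbf 1_{\Omega_j}\|_{B_i}\lesssim2^{j(i-\vartheta)}\|G_i\mathbf 1_{\Omega_j}\|_{B_i}$. Moreover $\sum_j\|G_i\mathbf 1_{\Omega_j}\|_{B_i}^2\le1$, because all exponents are at most $2$. By the $J$-method, $\|G\|_B\lesssim1$.
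\end{proof}

Let $\|\cdot\|_R$ be the $L^q_tL^p_rL^k_y$ norm over $R\le r<2R$, with the measure $dr$. Put
\[
N_R=\frac{l^2}{\lambda R},\qquad C_R=\lambda^al^{db}R^{1/q}(1+N_R)^{-\nu}.
\]

\begin{proposition}\label{pieces}
Let $u$ be a $\lambda$-wave, and consider $R\ge L$.
\begin{enumerate}
\item If $l\ge C_0\lambda R$, then $\|v_l\|_R\lesssim_j\lambda^aR^{1/q}l^{-j}|u|_\lambda$ for every $j$.
\item If $l\le C_0\lambda R$, then $\|v_l\|_R\lesssim C_Re_l$.
\item If $p>2$, then $\sum_{l/C_0\le\lambda R\le l^2}C_R^{-2}\|v_l\|_R^2\lesssim e_l^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The elliptic region.} Rescale $r$ and $t$ by $R$. The Helmholtz equation with semiclassical parameter $(\lambda R)^{-1}$ is elliptic at frequencies $\gg\lambda R$. So for $l\ge C_0\lambda R$, \eqref{ell} holds for $v_l$ with an additional factor $O(l^{-\infty})$. (For $l\ge(\lambda R)^2$ this follows from \eqref{ell} itself.) Sobolev embedding gives (1).

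\emph{The turning region.} Suppose $l\le C_0\lambda R$ and $R<2\rho$. Then $\lambda R\sim l$, so there are $O(1)$ such $R$. Bounded $l$ are covered by \eqref{ell} and Sobolev embedding. For large $l$, rescale by $R$ and extend $-\partial_r^2+V$ from $\frac12\le r\le4$ to a positive elliptic operator $\mathcal H$ on $S^1\times Y$, with uniform bounds. Let $\chi_1\in C_c^\infty((\frac12,4))$ equal $1$ near $[1,2]$.

By ellipticity again, $v_l=\Pi\chi_1v_l$ on $1\le r\le2$, up to an error bounded as in (1). Here $\Pi$ is a semiclassical operator with parameter $1/l$ and compact microsupport in $\{\eta\ne0\}$. For small $|t|$, the Lax parametrix writes the kernel of $\Pi e^{\pm it\sqrt{\mathcal H}}\Pi^*$ at fixed $r,r'$ as a sum of terms $lI$ as in Lemma \ref{osc}, modulo $O(l^{-\infty})$. In these terms $\omega$ is dual to $r$, and
\[
\vartheta=t,\qquad\zeta=l(r-r'),\qquad\Phi=\pm(\omega^2+r^{-2}|\eta|_h^2)^{1/2}+O(t).
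\]
Since $\eta\ne0$, we have $\partial_\omega^2\Phi\ne0$. Hence Proposition \ref{semi} applies with $R=1$ and $\lambda=N=l$. The same holds with $l\Pi\mathcal H^{-1/2}$ in place of $\Pi$. Apply Duhamel's formula to $\chi_1v_l$, cut off to short time intervals, and sum the squares. Undoing the scaling gives $\|v_l\|_R\lesssim\lambda^aR^{1/q}l^{db-\nu}e_l\sim C_Re_l$.

\emph{The outer region.} Let $R\ge2\rho$. By \eqref{duh} and Minkowski's inequality, it suffices to prove (2) and (3) for $Tf$, with $\|f\|$ in place of $e_l$. If $p=2$, then (2) follows by interpolating the two bounds of Proposition \ref{L2}. Let $p>2$, so that $a,\nu>0$. Write $T_R$ for $T$ restricted to $R\le r<2R$. By Schur's test it suffices to show
\begin{equation}\label{orth}
\|T_RT_{R'}^*\|\lesssim(R/R')^\nu C_RC_{R'}\quad\text{if }R=R'\text{ or }R\le R'\le l^2/\lambda,
\end{equation}
where the norm is from $L^{q'}_tL^{p'}_rL^{k'}_y$ to $L^q_tL^p_rL^k_y$.

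Cut both regions into cells $\{iR\le\tau<(i+1)R\}$, $i\in\mathbb Z$. The cells last for times $\lesssim R$ and $\lesssim R'$, respectively. Since $q',p'\le2$, the dual norms of the restrictions of a function to the cells are square summable. So it suffices to prove \eqref{orth} between cells $i$ and $i'$, with an additional factor $\langle i-i'\rangle^{-2}$.

In Proposition \ref{disp} put $\Xi=1+\lambda|\tau-\tau'|/(1+N)$. Since $l\le\lambda R$, we have $1+N\lesssim\lambda R$, and hence
\[
\Xi\gtrsim\langle i-i'\rangle,\qquad(1+N)\Xi\ge1+\frac{l^2|t-t'|}{\lambda rr'} .
\]
By the second inequality and Proposition \ref{L2}, \eqref{hyp} holds with $N=N_R$ on each cell of the region $r\sim R$. Proposition \ref{semi} therefore settles the pairs with $R'\le4R$ and $|i-i'|\le20$.

For all other pairs, $|r-r'|\gtrsim R'$ or $|t-t'|\gtrsim R'$, so $(1+N)\Xi\gtrsim1+N_R$. Interpolate Proposition \ref{disp} with the $L^2$ bound at fixed times, taking $j$ large in terms of $a$. The operator between the two cells at times $t,t'$ then has norm $\lesssim\lambda^{2a}l^{2db}(1+N_R)^{-\theta}\langle i-i'\rangle^{-2}$. H\"older's inequality in $t$ and $t'$ contributes $(RR')^{1/q}$. Finally, since $\theta\ge2\nu$,
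\[
(1+N_R)^{-\theta}\lesssim(R/R')^\nu(1+N_R)^{-\nu}(1+N_{R'})^{-\nu}
\]
in the range of \eqref{orth}. This proves \eqref{orth}.
\end{proof}

\subsection{Homogeneous Strichartz estimates}\label{hom}
We prove the sufficiency in Theorem \ref{main}. By density, we may assume that the data have compact spectrum in $(0,\infty)$. Put $\delta=s-a=da-\frac1q-\gamma>0$.

If $k>p$, Sobolev embedding on $Y$ reduces the estimate to the one with $k=p$ and $\sigma$ replaced by $\sigma+d(b-a)$. This preserves the left side of \eqref{c2}. If $\gamma\ge0$, then $\min(\delta,\frac1q)\le\frac{da}2$, so it preserves the right side too. From now on let $k\le p$.

The part of the norm in \eqref{mixed} over $R\le r<2R$ is comparable to $R^{-\delta-1/q}\|\Lambda^\sigma v\|_R$. By the Littlewood--Paley inequality on $Y$ and Minkowski's inequality,
\begin{equation}\label{LP}
\|\Lambda^\sigma v\|_R^2\lesssim\sum_ll^{2\sigma}\|v_l\|_R^2 .
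\end{equation}
The contributions of different $R$ may be summed in $\ell^2$. We have
\[
R^{-\delta-1/q}l^\sigma C_R=\lambda^s\,\Gamma(\lambda R,l),\qquad\Gamma(X,l)=X^{-\delta}l^{\sigma+db}(1+l^2/X)^{-\nu}.
\]
Condition \eqref{c2} says precisely that $\Gamma(l,l)$ and $\Gamma(l^2,l)$ are bounded. Between these values of $X$, $\Gamma$ is comparable to a multiple of $X^{\nu-\delta}$. Consequently
\begin{equation}\label{Gam}
\Gamma\lesssim1\ \text{ for }l\lesssim X\le l^2,\qquad\Gamma\lesssim(l^2/X)^\delta\ \text{ for }X\ge l^2 .
\end{equation}

\emph{The case $p<\infty$.} The wave $u_\lambda=\varphi(\sqrt H/\lambda)u$ has time frequency $\sim\lambda$. The Littlewood--Paley inequality in $t$ with values in $L^pL^k$ \cite{Bo}, followed by Minkowski's inequality, bounds the norm of $u$ by the $\ell^2$ sum of the norms of the $u_\lambda$. So we may assume that $u$ is a $\lambda$-wave.

By Lemma \ref{low}, each $R<L$ contributes $O\big(\lambda^s(\lambda R)^{\gamma+n/p}|u|_\lambda\big)$. This is summable, since $\gamma+\frac np=\frac n2-\frac1q-s>0$. For $R\ge L$, Proposition \ref{pieces} and \eqref{Gam} give
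\begin{equation}\label{sum}
\sum_{R\ge L}\big(R^{-\delta-1/q}l^\sigma\|v_l\|_R\big)^2\lesssim\lambda^{2s}e_l^2 .
\end{equation}
For $p=2$ part (3) is not needed, because then $\nu=0$ and $\Gamma\le(l/X)^\delta$. Now sum in $l$, using \eqref{LP} and Proposition \ref{ang}.

\emph{The case $p=\infty$.} By hypothesis \eqref{c2} is strict or $\delta\ne\nu$. It also survives the small decrease of $\nu$ in the exceptional case. Hence $\sum_X\Gamma(X,l)\lesssim1$, summed over dyadic $X\ge l/C_0$. By part (1) of Proposition \ref{pieces} we may extend $\Gamma$ by $l^{-1}$ for $1\le X<l/C_0$. By \eqref{LP} and Schur's test, the square of the contribution of all pairs $(\lambda,R)$ with $R\ge L$ is at most a constant times
\[
\sum_l\sum_R\Big(\sum_\lambda\Gamma(\lambda R,l)\lambda^se_l(u_\lambda)\Big)^2\lesssim\sum_\lambda\lambda^{2s}|u_\lambda|_\lambda^2 .
\]
For the pairs with $R<L$, Lemma \ref{low} and Schur's test suffice if $\gamma>0$. If $\gamma=0$, they apply to $u_\lambda-u_\lambda(\cdot,z_0)$. There remains $\sup_R|\sum_{\lambda<R_0/R}u_\lambda(t,z_0)|$. This is dominated by the Hardy--Littlewood maximal function of $\sum_{\lambda\le1}u_\lambda(\cdot,z_0)$. By the scalar Littlewood--Paley inequality and Lemma \ref{low}, its $L^q$ norm is $O(\|u[0]\|_s)$. This completes the proof of \eqref{mixed}.

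For Theorem \ref{global} we also need the compact part of $M$.

\begin{lemma}\label{core}
Let $M$ be nontrapping, let $\Omega=\{r\le R_1\}$ for a fixed $R_1$, and let $2\le q,p<\infty$. Then a $\lambda$-wave satisfies
\[
\|u\|_{L^q(\R;L^p(\Omega))}\lesssim
\begin{cases}\lambda^{\frac n2-\frac1q}|u|_\lambda,&\lambda\le1,\\ \lambda^{\max(na-\frac1q,\frac{n+1}2a)}|u|_\lambda,&\lambda\ge1.\end{cases}
\]
All free waves satisfy $\|u\|_{L^2(\R;H^s(\Omega))}\lesssim\|u[0]\|_s$ for $0\le s\le\frac{n-1}2$.
\end{lemma}

\begin{proof}
For $\lambda\le1$ use Lemma \ref{low} and elliptic regularity. For $\lambda\ge1$, Proposition \ref{LE} applied to $H^iu$, $i\in\mathbb Z$, gives $\|u\|_{L^2H^j_{\rm loc}}\lesssim\lambda^j|u|_\lambda$ for all real $j$. Cut $u$ off near $\Omega$ and to unit time intervals. Apply the local Strichartz estimates \cite{Ka,KT} and sum the squares. If $(q,p)$ is not admissible, first use H\"older's inequality on each interval to pass to $\frac1q=\frac{da}2$. The last assertion follows by orthogonality in $t$.
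\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
As above, it suffices to treat a $\lambda$-wave. Since $\frac{n+1}2a\le s+\alpha$ and $s\le\frac n2-\frac1q$, Lemma \ref{core} covers $M\setminus E$. Lemma \ref{low} covers $R_0\le r\le L$. Conditions \eqref{c1} and \eqref{c2} hold with $k=p$, $\gamma=0$, $\sigma=-\alpha$. By \eqref{sum} for these values and \eqref{LP} with $\sigma=0$,
\[
\|u\|_{L^q_tL^p(r\ge L)}^2\lesssim\lambda^{2s}\sum_ll^{2\alpha}e_l^2 .
\]
Since $\alpha<\frac1q\le\frac12$, Proposition \ref{ang} applies with a small $\varepsilon$.
\end{proof}

\subsection{Inhomogeneous Strichartz estimates}\label{inhs}
By duality, \eqref{mixed} for the second set of exponents bounds $\int e^{\mp it'\sqrt H}F(t')dt'$ in $\dot H^{-\tilde s}=\dot H^{s-1}$. Composing with \eqref{mixed} for the first set bounds $\int_\R H^{-1/2}\sin((t-t')\sqrt H)F(t')dt'$. Since $q>\tilde q'$, the Christ--Kiselev lemma \cite{CK} allows us to restrict $t'$ to lie between $0$ and $t$. This proves \eqref{inh}. The same argument combines any two of our homogeneous estimates whose Sobolev indices add up to one, provided that the time exponents are not both $2$.

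\subsection{Necessity of the conditions}\label{nec}
Assume \eqref{mixed}, with no restriction on the order of $k$ and $p$. Put $\delta=s-a$, and fix a real $f\in C_c^\infty((0,1))$, $f\ne0$.

\emph{Outgoing waves.} For large $t$, $u^\flat=\varrho^{-1}f(t-r)$ satisfies $\|\Box u^\flat(t)\|_{L^2}\lesssim t^{-2}$. By the energy inequality and density, there is a free wave $u$ with compact spectrum in $(0,\infty)$ such that $\|\partial_t(u-u^\flat)(t)\|_{L^2}$ is as small as we please for all large $t$. Pair $\varrho\,\partial_tu$ with $f'(t-r)$, which is constant in $y$. This gives $\|r^\gamma\Lambda^\sigma\partial_tu(t)\|_{L^p_rL^k_y}\gtrsim t^{-\delta-1/q}$. Hence $\delta>0$, and in particular $s>0$.

\emph{Low frequencies.} Let $u_1=0$ and $u_0=1-\chi(\lambda r)$ with $\lambda\to0$, so that $\|u[0]\|_s\lesssim\lambda^{s-n/2}$. By finite speed of propagation, $u=1$ for $r,|t|\le1/(4\lambda)$. Then \eqref{mixed} gives $\|r^\gamma\|_{L^p(R_0\le r\le1/(4\lambda))}\lesssim\lambda^{-\gamma-n/p}$. This forces $\gamma>-n/p$ if $p<\infty$, and $\gamma\ge0$ if $p=\infty$. We have proved \eqref{c1}.

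\emph{Wave packets.} Take Fermi coordinates $(\phi,w)$ for a hypersurface through an interior point of $E$, so that $g=d\phi^2+g_\phi$. Let $\jmath$ be the volume density in these coordinates, and let $0\ne f_1\in C_c^\infty(\R^d)$. For $\lambda\to\infty$ and $\varpi\in\{\lambda^{1/2},\lambda\}$ put
\[
u^\flat=\lambda^{1/2}\varpi^{d/2}f(\lambda(\phi-t))f_1(\varpi w)\jmath^{-1/2}.
\]
The eikonal and transport equations hold exactly, so $\|\Box u^\flat\|_{L^2}\lesssim\varpi^2$. Let $u^\sharp$ be the free wave with the same data. Put $u=\lambda^{-1}\partial_tu^\sharp$ and $U=\lambda^{-1}\partial_tu^\flat$. Then $\|u[0]\|_s\lesssim\lambda^s$. For $|t|\le c\lambda\varpi^{-2}$ we have $\|U(t)\|_{L^2}\sim1$ and $\|u(t)-U(t)\|_{L^2}\lesssim c$.

We use three choices. In the table, $\ell$ bounds the radial extent of $\operatorname{supp}U(t)$ and $\mathfrak a$ bounds the measure of its slices in $Y$, up to constants.
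\[
\begin{array}{l|ccc}
&l&\ell&\mathfrak a\\\hline
\phi=r-\text{const},\ \varpi=\lambda^{1/2}&\lambda^{1/2}&\lambda^{-1}&\lambda^{-d/2}\\
d_y\phi\ne0,\ \varpi=\lambda&\lambda&\lambda^{-1}&\lambda^{-d}\\
d_y\phi\ne0,\ \varpi=\lambda^{1/2}&\lambda&\lambda^{-1/2}&\lambda^{-(d+1)/2}
\end{array}
\]
In each case $\|\Lambda U\|_{L^2}\lesssim l$, so the part of $U$ at angular frequencies $\ge l/c$ is $O(c)$ in $L^2$. Each slice lies within $O(1/l)$ of a smooth hypersurface of $Y$, so by Schur's test the part at frequencies $\le cl$ is $O(c^{1/2})$. Fix $c$ small and let $\Pi$ be a smooth cutoff to the remaining frequencies. Then $\Pi u(t)$ has $L^2$ norm $\gtrsim1$ on $\operatorname{supp}U(t)$. Since $l^\sigma\Pi\Lambda^{-\sigma}$ is bounded on $L^k(Y)$, H\"older's inequality and \eqref{mixed} give
\[
l^\sigma\ell^{-a}\mathfrak a^{-b}(\lambda\varpi^{-2})^{1/q}\lesssim\lambda^{\delta+a}.
\]
The three rows show that $\sigma+db$ is at most $2\delta$, $\delta+\frac1q$ and $\delta+\frac{a+(d-1)b}2$, respectively. This is \eqref{c2}, and Theorem \ref{main} is proved. \qed

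\section{Wellposedness and scattering}

We prove Theorem \ref{strauss}. Here $d\in\{2,3\}$, $m>2$, and $\alpha=\frac2{m-1}-\frac d2\in(0,\frac12)$. The condition $m>m_S$ is equivalent to $m\alpha<1$. Put $c_d=\frac d{d+2}$.

\emph{Exponents.} Choose
\[
\delta_0,\delta_1\in(0,c_ds_c),\qquad\alpha<\delta_2<\min\big(\tfrac12,c_d(1-s_c)\big)
\]
such that
\begin{equation}\label{choice}
(m-1)\delta_0+\delta_1+\delta_2=1-(m-1)\alpha .
\end{equation}
The interval for $\delta_2$ is not empty, because $\alpha<\frac12\le\frac d4$. The right side of \eqref{choice} exceeds $\alpha$, because $m\alpha<1$. It is less than $c_dms_c+c_d(1-s_c)$, because $m<1+\frac4d$. For $d=2$ this suffices. For $d=3$ it is also less than $c_dms_c+\frac12$, because $2<m<5$. So the choice is possible. Put $D=\delta_1+\delta_2<c_d$.

Let $X(s,\delta)$ be the norm in \eqref{mixed} with
\[
\tfrac1q=\delta,\quad a=s-\delta,\quad b=\tfrac{2\delta}d,\quad\sigma=0,\quad\gamma=na-\delta-s .
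\]
By Theorem \ref{main}, it is controlled by $\|u[0]\|_s$ when $s<1$, $\max(0,s-\frac12)<\delta<\frac12$ and $\delta\le c_ds$. This covers
\[
X_1=X(s_c,\delta_1),\qquad X_2=X(1-s_c,\delta_2),\qquad X_3=X(\tfrac12,\tfrac D2).
\]
Define also $\|u\|_{X_0}=\|r^{\gamma_0}u\|_{L^{p_0}_tL^{p_0}_rL^{k_0}_y}$, where
\[
\frac1{p_0}=\alpha+\delta_0=\frac{1-D}{m-1},\quad\frac1{k_0}=\frac12-\frac{\alpha+2\delta_0}d=\frac{2D}{d(m-1)},
\]
and $\gamma_0=\frac n2-\frac{n+1}{p_0}-s_c$. Then $2<p_0<k_0$, and free waves satisfy $\|\Lambda^{-\alpha}u\|_{X_0}\lesssim\|u[0]\|_{s_c}$. Indeed, after Sobolev embedding on $Y$ we apply Theorem \ref{main} with $k=p_0$, and both sides of \eqref{c2} equal $2\delta_0$.

Substitution shows that the exponents and weights of $X_2'$ are given by H\"older's inequality from one factor in $X_1$ and $m-1$ factors in $X_0$. The same is true for $X_3'$ with $X_3$ in place of $X_1$. With the fractional chain rule \cite{CW} on $Y$, this gives
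\begin{equation}\label{nl}
\begin{split}
\|\Lambda^\alpha\mathcal N(u)\|_{X_2'}&\lesssim\|u\|_{X_0}^{m-1}\|\Lambda^\alpha u\|_{X_1},\\
\|\mathcal N(u)-\mathcal N(\tilde u)\|_{X_3'}&\lesssim(\|u\|_{X_0}+\|\tilde u\|_{X_0})^{m-1}\|u-\tilde u\|_{X_3}.
\end{split}
\end{equation}

\emph{Linear estimates.} Let $\Omega=\{r\le R_0\}$ and $q_*=\frac{2(n+1)}{n-1}$, so that $2<mq_*'<q_*$. Put
\[
\|u\|_{\mathcal W}=\|u\|_{L^{mq_*'}(\R\times\Omega)}+\|u\|_{X_3},\qquad\|F\|_{\mathcal F}=\|F\|_{L^{q_*'}(\R\times\Omega)}+\|F\|_{X_3'}.
\]
We may use Theorem \ref{main} with $R_0/2$ in place of $R_0$. By that theorem, Lemma \ref{core} and Section \ref{inhs}, solutions of \eqref{eq} satisfy
\begin{equation}\label{half}
\|u\|_{\mathcal W}+\|r^{-1}\Lambda^{1/2}u\|_{L^2_tL^2(r\ge R_0/2)}+\|u\|_{L^2_tH^{1/2}(r\le2R_0)}\lesssim\|u[0]\|_{1/2}+\|F\|_{\mathcal F}.
\end{equation}
Next, with $\chi$ as in Theorem \ref{strauss},
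\[
\Box Zu=Z\mathbf 1_EF+Z\mathbf 1_\Omega F+\varrho^{-1}\chi r^{-2}[A(1/r)-A(0),\Lambda^\alpha]v-\varrho^{-1}[\partial_r^2,\chi]\Lambda^\alpha v .
\]
Put $\tilde s=1-s_c=\frac12+\alpha<1$. We place each term in the dual of a norm that is controlled by $\|w[0]\|_{\tilde s}$ for free waves $w$.
\begin{itemize}
\item For the first term we use $X_2$.
\item For the second we use $\|r^{-\alpha}\Lambda^\alpha w\|_{L^{q_*}}$. The cost is $\|F\|_{\mathcal F}$.
\item For the third we use $\|r^{-1/2-\tilde s}\Lambda^{\tilde s}w\|_{L^2}$. The commutator has order $1+\alpha$ and size $O(1/r)$. So the cost is $\|r^{\tilde s-5/2}\Lambda^{1/2}u\|_{L^2}$, which \eqref{half} controls.
\item The fourth has compact spatial support and order $1+\alpha=\frac12+\tilde s$. We use the local $L^2_tH^{\tilde s}$ norm of Lemma \ref{core}, and \eqref{half} controls the cost.
\end{itemize}
The time exponents of $X_0$ and $X_1$ exceed $2$. So Section \ref{inhs} applied to $Zu$, together with \eqref{half}, gives
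\begin{align*}
\|u\|_{\mathcal X}&:=\|u\|_{\mathcal W}+\|u\|_{X_0}+\|\Lambda^\alpha u\|_{X_1}\\
&\lesssim\|u[0]\|_{1/2}+\|Zu[0]\|_{s_c}+\|F\|_{\mathcal F}+\|\Lambda^\alpha F\|_{X_2'}.
\end{align*}

\emph{Contraction.} A closed ball of $\mathcal X$ is complete for the $\mathcal W$-distance, by weak compactness. For $F=\mathcal N(u)$, the last two terms above are $O(\|u\|_{\mathcal X}^m)$ by \eqref{nl}. So for small data the Duhamel map preserves a small ball. By \eqref{half}, \eqref{nl} and H\"older's inequality on $\Omega$, it is a contraction for the $\mathcal W$-distance. Its fixed point is a global solution with $\mathcal N(u)\in\mathcal F$. By the dual estimates, the integrals $\int_0^te^{\mp it'\sqrt H}\mathcal N(u)\,dt'$ are continuous in $\dot H^{-1/2}$ and converge as $t\to\pm\infty$. Hence $u$ scatters in $\dot H^{1/2}\times\dot H^{-1/2}$. \qed

\begin{thebibliography}{99}
\bibitem{BM} J.-M. Bouclet, H. Mizutani, Global in time Strichartz inequalities on asymptotically flat manifolds with temperate trapping, arXiv:1602.06287.
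\bibitem{Bo} J. Bourgain, Vector-valued singular integrals and the $H^1$-BMO duality, in \emph{Probability theory and harmonic analysis}, Dekker, 1986.
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, Amer. J. Math. 126 (2004).
\bibitem{BGH} N. Burq, C. Guillarmou, A. Hassell, Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics, Geom. Funct. Anal. 20 (2010).
\bibitem{CV} F. Cardoso, G. Vodev, Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds II, Ann. Henri Poincar\'e 3 (2002).
\bibitem{CL} Y. Cho, S. Lee, Strichartz estimates in spherical coordinates, Indiana Univ. Math. J. 62 (2013).
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).
\bibitem{CW} M. Christ, M. Weinstein, Dispersion of small amplitude solutions of the generalized Korteweg--de Vries equation, J. Funct. Anal. 100 (1991).
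\bibitem{Da} K. Datchev, Quantitative limiting absorption principle in the semiclassical limit, Geom. Funct. Anal. 24 (2014).
\bibitem{FW} D. Fang, C. Wang, Weighted Strichartz estimates with angular regularity and their applications, Forum Math. 23 (2011).
\bibitem{Fr} F. G. Friedlander, Radiation fields and hyperbolic scattering theory, Math. Proc. Cambridge Philos. Soc. 88 (1980).
\bibitem{GZZ} X. Gao, J. Zhang, J. Zheng, Restriction estimates in a conical singular space: wave equation, J. Fourier Anal. Appl. 28 (2022).
\bibitem{GLS} V. Georgiev, H. Lindblad, C. Sogge, Weighted Strichartz estimates and global existence for semilinear wave equations, Amer. J. Math. 119 (1997).
\bibitem{GS} A. Grigor'yan, L. Saloff-Coste, Stability results for Harnack inequalities, Ann. Inst. Fourier 55 (2005).
\bibitem{GLNY} Z. Guo, J. Li, K. Nakanishi, L. Yan, On the boundary Strichartz estimates for wave and Schr\"odinger equations, arXiv:1805.01180.
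\bibitem{HZ} A. Hassell, J. Zhang, Global-in-time Strichartz estimates on nontrapping asymptotically conic manifolds, Anal. PDE 9 (2016).
\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. Smith, C. Sogge, Y. Zhou, On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{Ho} T. Hoshiro, On weighted $L^2$ estimates of solutions to wave equations, J. Anal. Math. 72 (1997).
\bibitem{JWY} J.-C. Jiang, C. Wang, X. Yu, Generalized and weighted Strichartz estimates, Commun. Pure Appl. Anal. 11 (2012).
\bibitem{Ka} L. Kapitanski, Some generalizations of the Strichartz--Brenner inequality, Leningrad Math. J. 1 (1990).
\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{MNNO} S. Machihara, M. Nakamura, K. Nakanishi, T. Ozawa, Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation, J. Funct. Anal. 219 (2005).
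\bibitem{MT} J. Metcalfe, D. Tataru, Global parametrices and dispersive estimates for variable coefficient wave equations, Math. Ann. 353 (2012).
\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge Univ. Press, 2002.
\bibitem{SW} C. Sogge, C. Wang, Concerning the wave equation on asymptotically Euclidean manifolds, J. Anal. Math. 112 (2010).
\bibitem{St} J. Sterbenz, Angular regularity and Strichartz estimates for the wave equation, with an appendix by I. Rodnianski, Int. Math. Res. Not. (2005).
\bibitem{VZ} A. Vasy, M. Zworski, Semiclassical estimates in asymptotically Euclidean scattering, Comm. Math. Phys. 212 (2000).
\bibitem{WY} C. Wang, X. Yu, Concerning the Strauss conjecture on asymptotically Euclidean manifolds, J. Math. Anal. Appl. 379 (2011).
\bibitem{Z} J. Zhang, Strichartz estimates and nonlinear wave equation on nontrapping asymptotically conic manifolds, Adv. Math. 271 (2015); arXiv:1310.4564.
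\bibitem{Zh} Z. Zhang, Strichartz and spectral projection estimates on asymptotically conic manifolds, arXiv:2605.07629.
\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
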